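# An English-auction proof of the welfare theorem for approximately single-crossing valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eden, Feldman, Fiat and Goldner proved that $c$-single-crossing valuations admit a deterministic truthful $(n-1)c$-approximation to welfare. Run in random order, their mechanism achieves $2c^{3/2}\sqrt n$ in general and $2c$ for concave valuations. We obtain all three guarantees from a sequence of two-bidder English auctions. Truthfulness needs no single-crossing assumption, and the deterministic bound takes one paragraph. The general randomized factor improves to $c\sqrt{2n}$.

## 1. The theorem

One item is sold to $n\ge2$ bidders. Bidder $i$ has a private signal $s_i\in\{0,\dots,k_i\}$, where $k_i\le k$. Her valuation $v_i(s)\ge0$ is a public function, nondecreasing in every signal. Write $\mathrm{OPT}=\max_i v_i(s)$. For a set $A$ of bidders, $s^A$ is the profile that keeps the signals in $A$ and sets the others to $0$.

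The valuations are **$c$-single-crossing** ($c\ge1$) if, whenever $y'$ is obtained from $y$ by raising only coordinate $j$,

$$v_\ell(y')-v_\ell(y)\le c\,\bigl(v_j(y')-v_j(y)\bigr)\qquad\text{for every }\ell. \tag{1}$$

They are **$d$-concave** ($d\ge1$) if, for all $\ell,j$, all $a\le a'$ and all $y_{-j}\le z_{-j}$,

$$v_\ell(a',z_{-j})-v_\ell(a,z_{-j})\le d\,\bigl(v_\ell(a',y_{-j})-v_\ell(a,y_{-j})\bigr). \tag{2}$$

*Concave* means $1$-concave. In [1] these conditions are stated for unit steps, and summing gives the forms above.

A deterministic mechanism is **truthful** if, whenever the others report their true signals, reporting her own true signal maximizes each bidder's utility and makes it nonnegative. A lottery over such mechanisms, drawn independently of the reports, is **universally truthful**.

**Theorem 1.** *For every ordering of the bidders there is a deterministic, prior-free, truthful mechanism that runs in $O(nk)$ steps and value queries, with the following guarantees. Suppose the valuations are $c$-single-crossing. Fix any profile $s$, and let $W$ be the winner's value at $s$.*

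- *(i) For every ordering, $\mathrm{OPT}\le (n-1)c\,W$.*
- *(ii) For a uniformly random ordering, $\mathrm{OPT}\le c\sqrt{2n}\;\mathbb E[W]$.*
- *(iii) For a uniformly random ordering and $d$-concave valuations, $\mathrm{OPT}\le c(d+1)\,\mathbb E[W]$.*

### Previous results

Theorem 1 is the main result of Eden, Feldman, Fiat and Goldner [1, Theorems 3–7], with $2c^{3/2}\sqrt n$ in (ii) and running time $O(n^2k\log k)$. Their mechanism colors the grid of profiles one dimension at a time, copying tentative winners and repairing them by two tests. Approximation and monotonicity need separate inductions, and polynomial time needs a further argument.

The randomized ratios have since been improved by separate mechanisms. Concavity alone gives a universally truthful factor of $4$ [3], which Feldman [2] reduced to $3$. Feldman also obtains:

- a universally truthful factor $2-1/c+c(H_n-H_2)=O(c\log n)$ under $c$-single-crossing, where $H_n$ is the harmonic number;
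- a deterministic factor $c$, and a universally truthful factor $4c^2/(c+1)^2$, when both conditions hold.

To my knowledge, $(n-1)c$ remains the best general deterministic bound. The argument of [1] is the only proof I know of that bound, or of the fact that one family of mechanisms has all three guarantees.

### What is new

The contribution is a simpler proof of (i) and of the joint statement, using a simpler mechanism. There is no coloring and no repair step, and the mechanism does not need to know $c$. Compared with [1], it is also faster and saves a factor $\sqrt{2c}$ in (ii). I do not claim to improve on Feldman's separate results for (ii) alone or for the concave case alone.

The auction format is classical [4]. It is efficient for two bidders under single-crossing [5], and for more bidders under stronger conditions [6, 7]. Clocks on signals appear in [8], and for $n=2$ our auction is essentially the two-bidder rule of [1, §4.1]. Section 4 reuses three ideas from [1]: prefix profiles, bounding their increments, and exchanging the bidders before and after the optimal one.

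Sections 2–4 are the complete proof and rely on no outside result. Section 5 is a supplement that treats the revenue extension of [1].

## 2. The auction

Number the bidders $1,\dots,n$ in the given order, and let $s$ be their reports. Keep a vector $y$ of *clocks*, initially $0$.

> While at least two bidders remain, take the first two remaining bidders and **call** the one, $i$, with the smaller value $v_i(y)$ (the earlier one in a tie). The other is her *opponent*. If $y_i<s_i$, raise $y_i$ by one. Otherwise $i$ **leaves**.
>
> The last bidder $w$ wins and pays $v_w(y)$.

Each step raises a clock or removes a bidder, so there are at most $n(k+1)$ steps, each with two value queries.

**Truthfulness.** Suppose that, with $s_{-i}$ fixed, bidder $i$ wins exactly when she reports at least some threshold $\theta$, and then pays $v_i(\theta,s_{-i})$. This price is at most her value if $s_i\ge\theta$, and at least her value otherwise. So reporting the truth is optimal and gives nonnegative utility. This is the standard threshold argument [9].

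To see that it applies, fix $s_{-i}$ and consider the run in which $i$ reports $k_i$. With a lower report $a$ the run is the same, unless she is called while $y_i=a$, in which case she leaves. So if she loses with $k_i$, she always loses. If she wins, with final clocks $y$, then $y_{-i}=s_{-i}$ and she was called exactly at the readings $0,\dots,y_i-1$. Her threshold is therefore $\theta=y_i$, and her price is $v_i(\theta,s_{-i})$. ∎

## 3. The deterministic bound

For the analysis, finish the run by raising the winner's clock to $s_w$, so that $y$ climbs from $0$ to $s$.

The largest value among the remaining bidders never decreases, because clocks only rise and a bidder leaves only when her opponent's value is at least her own. This largest value ends at $W=v_w(s)$. Hence

$$v_j(y)\le W\qquad\text{for as long as $j$ remains, including the moment she leaves.} \tag{3}$$

**Proof of (i).** Let a loser $\ell$ leave at clocks $y$, and let $R$ be the set of bidders who remain. Only their clocks move afterwards. For $j\in R$, the value $v_j$ never falls and, by (3), grows by at most $W-v_j(y)$ during the rest of her stay. By (1), the later steps of her clock therefore add at most $c\,(W-v_j(y))$ to $v_\ell$. Thus

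$$v_\ell(s)\;\le\; v_\ell(y)+c\sum_{j\in R}\bigl(W-v_j(y)\bigr)\;\le\; c\,|R|\,W\;\le\;(n-1)c\,W .$$

The middle inequality holds because $\ell$'s opponent $j\in R$ has $v_j(y)\ge v_\ell(y)$. The winner satisfies the same bound trivially. ∎

This proof and the truthfulness argument apply unchanged to the ordinary English auction on signal clocks, which calls the lowest-valued of *all* remaining bidders. Taking the bidders two at a time matters only in the next section.

## 4. The randomized bounds

Write $[t]=\{1,\dots,t\}$ for the first $t$ bidders in the order.

**Lemma 2.** *For all bidders $t$ and $\ell$,*

$$\text{(a)}\quad v_t(s^{[t]})\le cW,\qquad\qquad \text{(b)}\quad v_\ell(s^{[t]})-v_\ell(s^{[t-1]})\le cW .$$

**Proof.** Consider the first moment at which only one bidder of $[t]$ remains. Call her $j$, and let $y$ be the clocks at that moment. Then:

- The vector $y$ agrees with $s^{[t]}$, except that $y_j$ may be lower. Indeed, the rest of $[t]$ have left and no later bidder has been called.
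- We have $v_t(y)\le v_j(y)$, since either $t=j$ or $t$ has just left with $j$ as her opponent.
- We have $v_j(s^{[t]})\le W$ by (3), since the clocks are at least $s^{[t]}$ when $j$ leaves or the run ends.

Applying (1) to coordinate $j$ gives

$$v_\ell(s^{[t]})-v_\ell(y)\;\le\; c\,\bigl(v_j(s^{[t]})-v_j(y)\bigr)\;\le\; cW-c\,v_t(y). \tag{4}$$

Taking $\ell=t$ proves (a).

For (b), note that $(0,y_{-t})\le s^{[t-1]}$. Applying (1) to coordinate $t$ gives

$$v_\ell(y)-v_\ell(s^{[t-1]})\;\le\; v_\ell(y)-v_\ell(0,y_{-t})\;\le\; c\,v_t(y).$$

Adding this to (4) proves (b). ∎

Now fix $s$ and a bidder $b$ with $v_b(s)=\mathrm{OPT}$, and draw the order uniformly at random. For a set $A$ of other bidders, put $f(A)=v_b(s^{A\cup\{b\}})$.

**Proof of (ii).** Condition on the relative order of the other bidders. The position $p$ of $b$ is then uniform in $\{1,\dots,n\}$. Put $f_0=0$, and for $1\le r\le n$ let $f_r$ be the value of $f$ on the first $r-1$ other bidders. The sequence $f_0\le f_1\le\dots\le f_n=\mathrm{OPT}$ does not depend on $p$, and $f_r=v_b(s^{[r]})$ whenever $r\ge p$.

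By (a), $f_p\le cW$. Every increment $f_r-f_{r-1}$ is also at most $cW$: for $r\le p$ it is at most $f_p$, and for $r>p$ use (b). Averaging over $p$, with $\mu=c\,\mathbb E_p[W]$, gives $\sum_r f_r\le n\mu$ and $f_r-f_{r-1}\le\mu$. Hence

$$\mathrm{OPT}^2=\sum_{r=1}^n (f_r-f_{r-1})(f_r+f_{r-1})\;\le\;2\mu\sum_{r=1}^n f_r\;\le\;2n\mu^2 .$$

Take square roots and average over the order of the other bidders. ∎

**Proof of (iii).** Let $A$ and $B$ be the sets of bidders before and after $b$. Turn on the signals of $B$ one at a time, starting once from $s^{A\cup\{b\}}$ and once from $s^{\{b\}}$. Comparing corresponding steps by (2) gives

$$\mathrm{OPT}-f(A)\;\le\; d\,\bigl(f(B)-f(\varnothing)\bigr)\;\le\; d\,f(B).$$

Reversing the order exchanges $A$ and $B$, so $\mathbb E f(A)=\mathbb E f(B)$. By (a), $f(A)\le cW$. Therefore $\mathrm{OPT}\le(d+1)\,\mathbb E f(A)\le c(d+1)\,\mathbb E[W]$. ∎

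This completes the proof of Theorem 1.

## 5. Supplement: the revenue extension

For concave $c$-single-crossing valuations and a known prior, [1, §7] derives a $(4c^2+32c+1)$-approximation to the optimal revenue. That extension also has a short proof, with factor $c+5$.

The first step extends Feldman's deterministic bound [2, Theorem 4.1] to $d$-concave valuations. The idea of adding a bonus to each value is hers, and the score below resembles the one in [2, Theorem 7.1].

**Proposition 3.** *For $d$-concave, $c$-single-crossing valuations, a deterministic, prior-free, truthful mechanism approximates welfare within $\alpha=1+d(c-1)$.*

**Proof.** Give the item to the bidder $w$ with the largest score

$$u_i(s)=v_i(s)+d(c-1)\,v_i(s^{\{i\}}),$$

breaking ties by index. Suppose that raising $s_i$ increases $v_i(s)$ by $\Delta$. By (2), $u_i$ increases by at least $c\Delta$. By (1), every other score increases by at most $c\Delta$, since its second term does not involve $s_i$. So a winner who raises her report keeps winning, and threshold payments are truthful. Finally, $v_\ell\le u_\ell\le u_w\le\alpha v_w$ for every $\ell$. ∎

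The next proof uses one classical fact [12]. For a single buyer with a known value distribution, no incentive-compatible, individually rational mechanism earns more than the best posted price.

**Proposition 4.** *Under the same assumptions and any known prior, a universally truthful mechanism approximates the optimal ex-post incentive-compatible, ex-post individually rational revenue within $1+\alpha+4d$. For $d=1$ this factor is $c+5$.*

**Proof.** In the mechanism of Proposition 3, let $w$ be the winner at $s$, let $\theta$ be her threshold, and let $P=v_w(\theta,s_{-w})$ be her payment. Let $\ell$ be a highest-valued loser. Consider two mechanisms, with expected revenues $R_1$ and $R_2$.

1. For each $i$ and $s_{-i}$, raise $i$'s threshold, if she has one, to the winning report $t$ that maximizes $v_i(t,s_{-i})\Pr[s_i\ge t\mid s_{-i}]$. Leave it unchanged if $s_{-i}$ has probability zero. With threshold payments this is truthful, and $R_1\ge\mathbb E[P]$.

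2. Choose a uniformly random set $Z$ of bidders. Sell to the bidder $i\notin Z$, if there is one, with the largest $v_i(s^Z)$, at that price. This is truthful: bidders in $Z$ cannot win, the other reports are ignored, and the price is at most the buyer's value. With probability $1/4$ we have $w\in Z$ and $\ell\notin Z$, so $R_2\ge\frac14\mathbb E[v_\ell(s^{\{w\}})]$.

The optimal revenue is at most $R_1+\mathbb E[v_\ell(s)]$, by the lookahead argument of [10, 11]. Indeed, individual rationality limits the total payment of the bidders other than $w$ to $v_\ell(s)$. For fixed $i$ and $s_{-i}$, the optimal mechanism restricted to the signals at which $w=i$ is a single-buyer mechanism. So the expected payment of $w$ is at most $R_1$.

By (2), and because $w$ wins at $(\theta,s_{-w})$,

$$v_\ell(s)\;\le\; v_\ell(0,s_{-w})+d\,v_\ell(s^{\{w\}})\;\le\;\alpha P+d\,v_\ell(s^{\{w\}}).$$

The optimal revenue is therefore at most $(1+\alpha)R_1+4d\,R_2$. Run the two mechanisms with probabilities proportional to $1+\alpha$ and $4d$. ∎
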